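\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A continuum of expanders without separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hume used separation profiles to find $2^{\aleph_0}$ expanders with no regular map between any two of them. We give a short direct proof, in which a regular map is contradicted by one non-expanding set of bounded size. The same idea simplifies his theorem on groups containing expanders.
\end{abstract}

\section{Introduction}

Expanders are well known for failing to embed into other spaces. They also fail, in a strong sense, to embed into one another. The purpose of this note is to give an elementary reason for this.

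For a set $A$ of vertices of a finite graph $\Gamma$, write $\partial A$ for the set of vertices outside $A$ with a neighbour in $A$. A \textit{$(d,\varepsilon)$-expander} is a disjoint union $X=\bigsqcup_{n\in\N}\Gamma_n$ of finite graphs of degree at most $d$, with $\abs{\Gamma_n}\to\infty$, such that $\abs{\partial A}\geq\varepsilon\abs{A}$ whenever $A\subseteq V\Gamma_n$ and $\abs{A}\leq\abs{\Gamma_n}/2$. In particular each $\Gamma_n$ is connected. We say that $X$ has \textit{unbounded girth} if $g(\Gamma_n)\to\infty$, where $g$ denotes the length of a shortest cycle. For $M\subseteq\N$ put $X(M)=\bigsqcup_{n\in M}\Gamma_n$.

Let $K$ be a positive integer. A map between the vertex sets of two graphs is \textit{$K$-regular} if it sends adjacent vertices to vertices joined by a path of length at most $K$, and each of its fibres has at most $K$ elements. It is \textit{regular} if it is $K$-regular for some $K$. Coarse embeddings between graphs of bounded degree are examples.

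We reprove the main result of \cite{Hume}, in the strong form given there.

\begin{thm}[Hume]\label{thm:exp}
Let $X$ be any $(d,\varepsilon)$-expander with unbounded girth. There is a family $\mathcal N$ of $2^{\aleph_0}$ infinite subsets of $\N$ such that no regular map $X(M)\to X(N)$ exists for distinct $M,N\in\mathcal N$.
\end{thm}

Expanders with unbounded girth exist, for instance the Ramanujan graphs of \cite{LPS}. So for some $d$ and $\varepsilon$ there are $(d,\varepsilon)$-expanders $X_r$, $r\in\R$, none of which maps regularly to another.

\medskip
The first pair of coarsely inequivalent expanders is due to Mendel and Naor \cite[Theorem 9.1]{MN}. Khukhro and Valette \cite{KV} obtain a continuum of coarse equivalence classes of expanders by comparing the sizes of components of box spaces, but such a comparison does not exclude maps in one direction. Arzhantseva and Biswas \cite{AB} apply Hume's theorem to further expanders of large girth. Recently Tucker-Drob \cite{TD} has obstructed regular maps by counting graphs. That method produces suitable graphs, rather than applying to a prescribed expander. We know of no proof of Theorem \ref{thm:exp} in the literature other than the original one.

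\medskip
Hume combined his argument with Osajda's small cancellation labellings \cite{Osajda} to obtain a version for groups, which we also recover.

\begin{thm}[Hume]\label{thm:gps}
There are finitely generated groups $G_r$, $r\in\R$, each with a Cayley graph containing the components of an expander isometrically, such that no regular map $G_r\to G_s$ exists for $r\neq s$.
\end{thm}

The original proof of Theorem \ref{thm:exp} compares separation profiles, which measure how hard it is to cut finite subgraphs in half. It needs a lower bound on balanced cuts of expanders, an upper bound on balanced cuts of forests, and the monotonicity of the profile under regular maps, due to Benjamini, Schramm and Tim\'ar \cite[Lemma 1.3]{BST}. Monotonicity in turn needs an iterated cutting argument, because the preimage of a balanced cut need not be balanced.

Our proof uses none of these steps. Given a regular map from a large graph to a finite rooted tree, we take a deepest subtree whose preimage has more than $m$ vertices, for a suitable \textit{constant} $m$. That preimage has bounded size and does not expand. This is Proposition \ref{prop:tree}. Theorem \ref{thm:exp} follows at once, and no outside result enters its proof.

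For Theorem \ref{thm:gps} we replace subtrees by shadows in a hyperbolic graph. One thin triangle then takes the place of the Bonk--Schramm embedding theorem \cite{BS} and the separator theorem for real hyperbolic spaces \cite{BST}, both of which are used in \cite{Hume}.

\medskip
The examples themselves, built from subsets of a sparse subsequence, are Hume's, as are the reductions to trees and to hyperbolic groups. It was known that expanders do not map regularly to such targets of bounded degree; what we simplify is the proof. Choosing a deepest heavy subtree is the classical way to split a weighted tree, in the tradition of Jordan's centroid \cite{Jordan}. The use of shadows is close in spirit to Roe's proof that hyperbolic groups have finite asymptotic dimension \cite{Roe}. We do not revisit the results of \cite{Hume} about separation profiles themselves.

\section{Regular maps and expansion}

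Throughout we assume, as we may, that $d\geq2$ and $0<\varepsilon\leq1$. In a graph of degree at most $d$, a closed ball $B(v,R)$ of integer radius $R$ has at most $d^{R+1}$ vertices. So a $K$-regular map $f$ into such a graph satisfies
\begin{equation}\label{eq:ball}
\abs{f^{-1}(B(v,R))}\leq Kd^{R+1}.
\end{equation}

\subsection{A non-expanding set of bounded size}

\begin{prop}\label{prop:tree}
Put $m=Kd^{K+1}/\varepsilon$. Let $f:\Gamma\to\Lambda$ be a $K$-regular map between graphs of degree at most $d$, where $\Gamma$ is finite and connected, $\abs{\Gamma}>m$ and $g(\Lambda)>Kd\abs{\Gamma}$. Then some $A\subseteq V\Gamma$ satisfies
\[
\abs{A}\leq K+dm\qquad\text{and}\qquad\abs{\partial A}<\varepsilon\abs{A}.
\]
\end{prop}

\begin{proof}
For each edge $xy$ of $\Gamma$, choose a path of length at most $K$ from $f(x)$ to $f(y)$. The union $T$ of these paths is connected and has fewer than $g(\Lambda)$ edges, so it is a finite tree. Root it anywhere. For a vertex $v$ of $T$, let $A_v$ be the preimage under $f$ of the subtree formed by $v$ and its descendants.

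At the root, $A_v=V\Gamma$. So we may choose $v$ farthest from the root with $\abs{A_v}>m$. Each of the at most $d$ children $w$ of $v$ has $\abs{A_w}\leq m$, and $\abs{f^{-1}(v)}\leq K$. Hence $\abs{A_v}\leq K+dm$.

If $x\in A_v$ is adjacent to $y\notin A_v$, the path chosen for $xy$ passes through $v$, so $f(y)\in B(v,K)$. By \eqref{eq:ball}, $\abs{\partial A_v}\leq Kd^{K+1}=\varepsilon m<\varepsilon\abs{A_v}$.
\end{proof}

\subsection{Regular maps between expanders}\label{sec:exp}

We now prove Theorem \ref{thm:exp}. The sizes and the girths of the $\Gamma_n$ tend to infinity, so after passing to a subsequence we may assume that
\begin{equation}\label{eq:sparse}
\min\{\abs{\Gamma_j},\,g(\Gamma_j)\}>j\abs{\Gamma_i}\qquad\text{whenever } i<j.
\end{equation}

\begin{thm}\label{thm:sparse}
Let $X$ be a $(d,\varepsilon)$-expander satisfying \eqref{eq:sparse}. If $M\setminus N$ is infinite, then $X(M)$ has no regular map to $X(N)$.
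\end{thm}

\begin{proof}
Suppose that $f:X(M)\to X(N)$ is $K$-regular, and let $m$ be as in Proposition \ref{prop:tree}. Take $n\in M\setminus N$ so large that $n\geq Kd$ and $\abs{\Gamma_n}\geq2(K+dm)$. Being connected, $\Gamma_n$ is mapped into a single $\Gamma_k$, and $k\neq n$. Since $\abs{\Gamma_n}\leq K\abs{\Gamma_k}$, condition \eqref{eq:sparse} forces $k>n$, and hence $g(\Gamma_k)>Kd\abs{\Gamma_n}$. Proposition \ref{prop:tree} now gives a set $A\subseteq V\Gamma_n$ with $\abs{A}\leq\abs{\Gamma_n}/2$ and $\abs{\partial A}<\varepsilon\abs{A}$, contradicting expansion.
\end{proof}

To finish, take for $\mathcal N$ the standard almost disjoint family
\[
N_r=\{\lfloor2^jr\rfloor : j\geq1\},\qquad 1<r<2.
\]
Each $N_r$ has exactly one element in each interval $[2^j,2^{j+1})$, $j\geq1$, and the elements belonging to $N_r$ and $N_s$ differ once $2^j\abs{r-s}\geq1$. Thus $N_r\setminus N_s$ is infinite for $r\neq s$, and Theorem \ref{thm:exp} is proved. \qed

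\begin{rem}
Some authors place the components at finite distances, with $\dist(\Gamma_i,\Gamma_j)\to\infty$ as $i+j\to\infty$, $i\neq j$. The proof covers this convention too. Only finitely many components of $X(N)$ lie within distance $K$ of another, and their preimage is finite. So for large $n$ the graph $\Gamma_n$ is again mapped into one component.
\end{rem}

\begin{rem}
Expansion was used only for a set of at most $K+dm$ vertices. Consequently Theorem \ref{thm:exp} also holds for any sequence of finite connected graphs with degrees between $3$ and $d$ and girth tending to infinity, whether or not it is an expander. Indeed, if $0<(d+1)\abs{A}<g(\Gamma_n)$, then $A\cup\partial A$ spans a forest. The number of edges meeting $A$ is then at least $3\abs{A}-\abs{A}$ and at most $\abs{A}+\abs{\partial A}$. So $\abs{\partial A}\geq\abs{A}$, and the proof applies with $\varepsilon=1$.
\end{rem}

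\section{Groups containing expanders}

This section proves Theorem \ref{thm:gps}. It plays no part in the proof of Theorem \ref{thm:exp}.

\subsection{Hyperbolic targets}

Let $\delta\geq0$ be an integer. We call a connected graph \textit{$\delta$-hyperbolic} if every vertex on a side of a geodesic triangle lies within distance $\delta$ of a vertex on one of the other two sides. A Cayley graph of a hyperbolic group has this property for some $\delta$.

\begin{prop}\label{prop:hyp}
Let $\bigsqcup_n\Gamma_n$ be a $(d,\varepsilon)$-expander and let $Y$ be a $\delta$-hyperbolic graph of bounded degree. For each $K$, only finitely many $\Gamma_n$ have a $K$-regular map to $Y$.
\end{prop}

\begin{proof}
Increase $d$ so that it also bounds the degrees in $Y$. Put $D=d^{2\delta+2}$, choose an integer $t$ with $(1+\varepsilon)^t\geq D+1$, and put $m=Kd^{Kt+2\delta+1}$. Suppose that $f:\Gamma_n\to Y$ is $K$-regular and $\abs{\Gamma_n}\geq2(D+1)m$.

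Fix a vertex $o$ of $Y$. Let $A_v$ be the set of $x\in V\Gamma_n$ such that some geodesic from $o$ to $f(x)$ passes through $v$. Then $A_o=V\Gamma_n$, and only finitely many $A_v$ are non-empty. Choose $v$ farthest from $o$ with $\abs{A_v}>m$. Let $U$ be the closed $t$-neighbourhood of $A_v$ in $\Gamma_n$. We claim that
\begin{equation}\label{eq:U}
\abs{U}\leq(D+1)m.
\end{equation}

By \eqref{eq:ball}, at most $m$ vertices $y$ have $\dist(f(y),v)\leq Kt+2\delta$. Take any other $y\in U$, and $x\in A_v$ within distance $t$ of $y$. Form a geodesic triangle on $o,f(x),f(y)$ with $v$ on the side $[o,f(x)]$. The side $[f(x),f(y)]$ has length at most $Kt$, so it misses $B(v,\delta)$. Hence some vertex $u$ of $[o,f(y)]$ lies in $B(v,\delta)$, and $\dist(u,f(y))>\delta$. Move $\delta+1$ steps from $u$ towards $f(y)$ along this side, reaching a vertex $w$. Then $y\in A_w$ and $w\in B(v,2\delta+1)$. Also $w$ is farther from $o$ than $v$ is, so $\abs{A_w}\leq m$. There are at most $D$ such vertices $w$, which proves \eqref{eq:U}.

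In particular $\abs{U}\leq\abs{\Gamma_n}/2$. Applying expansion $t$ times gives $\abs{U}\geq(1+\varepsilon)^t\abs{A_v}>(D+1)m$, contradicting \eqref{eq:U}.
\end{proof}

\subsection{Regular maps between groups}

We use the same input from small cancellation theory as \cite{Hume}. A \textit{labelling} of $X=\bigsqcup_n\Gamma_n$ gives each edge an orientation and a letter from a finite set $S$. It is \textit{$C'(1/6)$} if non-backtracking paths read freely reduced words, and the word read on a non-backtracking path of length at least $g(\Gamma_n)/6$ in $\Gamma_n$ is read on no other path in $X$. This condition passes to subsequences.

By \cite[Theorem 1]{Osajda}, a sequence of finite connected graphs with bounded degree, girth tending to infinity and bounded ratio of diameter to girth has a subsequence with a $C'(1/6)$ labelling. The expanders of \cite{LPS} satisfy these hypotheses, so we may fix a $C'(1/6)$-labelled expander $X$ with unbounded girth.

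For $N\subseteq\N$, let $G(N)$ be the group generated by $S$ whose relators are the words read on simple cycles of $X(N)$. We identify it with its Cayley graph. The following facts are standard.
\begin{itemize}
\item[(a)] If $n\in N$, then $\Gamma_n$ embeds isometrically in $G(N)$.
\item[(b)] If $N$ is finite, then $G(N)$ is hyperbolic.
\item[(c)] A non-empty cyclically reduced word which is trivial in $G(N)$ has a cyclic permutation containing more than half of a relator.
\end{itemize}
They go back to Gromov and Ollivier \cite{Ollivier}. In this generality, (a) and (b) are \cite[Theorems 5.10 and 2.16]{Gruber}, and (c) is Greendlinger's lemma \cite[Section V.4]{LS} for the reduced diagrams supplied by \cite[Lemma 2.13]{Gruber}; see also \cite[Section 2.3]{GS}. By (c) and induction on length, a word of length at most $\ell$ which is trivial in $G(N)$ is a consequence of the relators of length less than $2\ell$.

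We pass to a subsequence which satisfies \eqref{eq:sparse} and also
\begin{equation}\label{eq:diag}
\Gamma_n\text{ has no $n$-regular map to }G(F),\text{ for any }F\subseteq\{1,\dots,n-1\}.
\end{equation}
This can be done term by term. Once $\Gamma_1,\dots,\Gamma_{n-1}$ are chosen, only finitely many groups $G(F)$ are involved. By (b) and Proposition \ref{prop:hyp}, each of them excludes only finitely many candidates for $\Gamma_n$.

\begin{thm}\label{thm:sparsegps}
For this subsequence, if $M\setminus N$ is infinite, then $G(M)$ has no regular map to $G(N)$.
\end{thm}

\begin{proof}
Suppose that there is a $K$-regular map, and take $n\in M\setminus N$ with $n\geq4K$. By (a) we obtain a $K$-regular map $f:\Gamma_n\to G(N)$. After a translation its image contains the identity, so each $f(x)$ is represented by a word $w_x$ of length at most $K(\abs{\Gamma_n}-1)$.

For each edge $xy$ of $\Gamma_n$ there is a word $u$ of length at most $K$ with $w_xuw_y^{-1}=1$ in $G(N)$. This relation has length at most $2K\abs{\Gamma_n}$, so it follows from relators of length less than $4K\abs{\Gamma_n}$. By \eqref{eq:sparse}, none of these comes from a graph $\Gamma_k$ with $k>n$. As $n\notin N$, the relation already holds in $G(F)$, where $F=\{k\in N:k<n\}$.

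Hence $x\mapsto w_x$ defines a map $\Gamma_n\to G(F)$ which sends adjacent vertices to vertices at distance at most $K$. Its fibres are contained in those of $f$, since $G(N)$ is a quotient of $G(F)$. So it is $K$-regular, contradicting \eqref{eq:diag}.
\end{proof}

Theorem \ref{thm:gps} follows on taking the groups $G(N)$, where $N$ ranges over the family $\mathcal N$ of Section \ref{sec:exp}.

\end{document}
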